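# Finite-sample probability monads and their algebras beyond order one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz and Perrone proved that the Kantorovich monad is the colimit of spaces of finite samples, metrized by the mean distance, and that its algebras are the closed convex subsets of Banach spaces. We replace the mean by any norm that makes finite samples a graded monad. With exactly one exception, the maximum norm, every algebra of the resulting monad is still a closed convex subset of a Banach space, with the barycentre as structure map. The metric need no longer be the norm distance, and we find the optimal modulus relating the two. For the $p$-Wasserstein monads we also classify the algebras up to isometry.

## 1. Introduction

Let $\mathsf{CMet}$ be the category of complete metric spaces and short (1-Lipschitz) maps. A *convex space* is an algebra of the monad of finitely supported probability measures on sets. Empty spaces are trivial throughout and are ignored.

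### Previous results

Fritz and Perrone [FP], extending work of van Breugel, proved two theorems about the Kantorovich monad $P_1$ on $\mathsf{CMet}$:

* $P_1X$ is the colimit of the sample spaces $X^S$ with the mean distance, and the monad structure comes from flattening samples of samples.
* The $P_1$-algebras are the closed convex subsets of Banach spaces. This uses the embedding theorem of Capraro and Fritz [CF].

Mardare, Panangaden and Plotkin [MPP] treated the Wasserstein monads $P_p$ for $1\le p<\infty$. They showed that $P_pX$ is free among complete metric convex spaces in which $d^p$ is jointly convex. Mio [Mi] axiomatized further distances on finite distributions. For Orlicz–Wasserstein distances see [Stu].

For $p>1$ these results give axioms for the algebras, but no representation. The proof in [CF] rests on translation invariance of the metric, which fails for $p>1$. The embedding theorems of [JOT, La] for locally convex sets are qualitative and assume compactness or local compactness. To my knowledge, no representation of general $P_p$-algebras was known for any $1<p<\infty$.

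### Sampling norms

Let $\mathsf{FinUnif}$ be the category of nonempty finite sets and maps with fibres of equal size. A *sampling norm* $N$ consists of a norm on each $\mathbb R^S$ such that:

* **(N1)** $N(a)=N(|a|)$ and $N(1)=1$;
* **(N2)** $N(a\circ\varphi)=N(a)$ for every morphism $\varphi$ of $\mathsf{FinUnif}$;
* **(N3)** $N\big((a_{st})_{s,t}\big)\le N\big((N((a_{st})_s))_t\big)$.

Metrize $X^S$ by $N\big((d(x_s,y_s))_s\big)$. Condition (N2) says that the reindexing maps are isometric. Condition (N3) says that flattening $(X^S)^T\to X^{S\times T}$ is short for all $X$, so that the powers form a graded monad as in [FP].

Examples are the power means $N_p$ for $1\le p\le\infty$. Further examples are the Luxemburg norms of convex increasing functions with $\phi(0)=0$, $\phi(1)=1$ and $\phi(st)\le\phi(s)\phi(t)$, such as $\max(t^p,t^q)$. Any supremum of sampling norms is a sampling norm.

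Suppose $N\ne N_\infty$. In §3 we extend $N$ to random variables. Let $\omega_N(t)$ be the norm of the indicator of an event of probability $\min(t,1)$. Let $P_NX$ be the set of Radon laws of random points $\xi$ of $X$ such that
$$N\big((d(o,\xi)-R)_+\big)\to0\qquad(R\to\infty)$$
for some, equivalently every, $o\in X$. Put
$$W_N(\mu,\nu)=\inf\{N(d(\xi,\eta)):\xi\sim\mu,\ \eta\sim\nu\}.$$
For $N=N_p$ this is the usual Wasserstein space $P_pX$.

A metric on a convex space is *$N$-convex* if $d(\mathbb E\xi,\mathbb E\eta)\le N(d(\xi,\eta))$ for all finitely valued random points $\xi,\eta$. For $N_p$ this means that $d^p$ is jointly convex. A metric on a subset of a normed space is *compatible* with the norm if the two have the same bounded sets and are uniformly equivalent on each of them.

### New results

**Theorem 1.** *Let $N\neq N_\infty$ be a sampling norm, and write $\omega=\omega_N$.*

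**(a)** *$P_NX$ is the colimit in $\mathsf{CMet}$ of the spaces $X^S$ over $\mathsf{FinUnif}^{\rm op}$. Flattening induces a monad structure on $P_N$, given by Dirac measures and mixtures.*

**(b)** *The category of $P_N$-algebras is equivalent to the category of closed convex subsets of Banach spaces carrying a compatible $N$-convex metric, with short affine maps. The structure map is the barycentre (Pettis integral).*

**(c)** *Fix $\kappa>0$ with $\omega(\kappa)\le\frac12$. For an algebra of diameter at most $\Delta$, the norm can be chosen so that*
$$\|x-y\|\le d(x,y)\le 4\Delta\,\omega\!\left(\frac{4\|x-y\|}{\kappa\Delta}\right).\tag{1}$$
*For $N_p$ this gives $\|x-y\|\le d(x,y)\le32\,\Delta^{1-1/p}\|x-y\|^{1/p}$.*

**(d)** *For every $N$, the modulus in (1) is optimal up to a factor depending only on $N$. Only for $N=N_1$ do all algebras embed affinely and isometrically in Banach spaces. The colimit monad of $N_\infty$ has an algebra that embeds affinely in no vector space.*

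Part (a) uses standard methods, and for $N_p$ it is essentially contained in [FP, MPP]. The main new content is (b)–(d). It follows from an embedding theorem with much weaker hypotheses.

A *modulus* is a continuous nondecreasing $\omega:[0,\infty)\to[0,1]$ that vanishes exactly at $0$ and has $\omega(1)=1$. An *$\omega$-space* is a convex space with a metric satisfying
$$d\big(\lambda x+(1-\lambda)x',\ \lambda y+(1-\lambda)y'\big)\le\max\{d(x,y),d(x',y')\},\tag{Q}$$
$$d\big(\lambda x+(1-\lambda)z,\ \lambda y+(1-\lambda)z\big)\le\omega(\lambda)\,d(x,y).\tag{C}$$
The theorem of [CF] concerns the case $\omega(\lambda)=\lambda$.

**Theorem 2.** *Every $\omega$-space is affinely isomorphic to a convex subset of a Banach space whose norm is compatible with $d$. The subset is closed if and only if $d$ is complete. If the diameter is at most $\Delta$, the norm can be chosen to satisfy (1).*

In particular, it suffices to have (Q) and the single contraction inequality
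$$d\Big(\frac{x+z}2,\frac{y+z}2\Big)\le 2^{-\alpha}d(x,y)\qquad\text{for some }\alpha>0,$$
since iterating gives (C) with $\omega(t)=\min\{1,(2t)^\alpha\}$.

Condition (Q) cannot be dropped. For $0<\alpha<1$, the space $L^\alpha[0,1]$ with metric $\int|f-g|^\alpha$ satisfies (C), but has no nonconstant continuous affine function [Da]. The restriction to bounded sets in the definition of compatibility is also needed, as the $P_2$-algebra $[0,\infty)$ with metric $|\sqrt s-\sqrt t|$ shows.

For $1<p<\infty$ we also obtain an isometric classification. It uses two countable directed graphs with edge lengths $\ell$.

* The *linear clock* $\mathsf L$ has the dyadic rationals of $[0,1]$ as vertices, and an edge $(s,t)$ of length $t-s$ whenever $s<t$.
* The *branched clock* $\mathsf B$ starts from one edge $(0,1)$ of length $1$. For each edge $(s,t)$ and each rational $\theta\in(0,1)$, add a new vertex $r$ and edges $(s,r)$, $(r,t)$ of lengths $\theta\ell(s,t)$, $(1-\theta)\ell(s,t)$. Repeat with the new edges indefinitely, keeping all old edges.

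For either clock $\Gamma$, let $M(\Gamma)$ be the cone of real functions $u$ on the vertices with $u(t)\le u(s)$ for each edge $(s,t)$. Define
$$D(u,v)^p=\sup_{(s,t)}\ \ell(s,t)^{p-1}\max\{0,\ u(t)-v(s),\ v(t)-u(s)\}.$$
We show in §4 that $D$ is a pseudometric. Let $H_p$ be the Hausdorff completion of $M(\mathsf B)$. An *$\ell^\infty$-power* of a space $H$ is the set of families in some $H^I$ at finite supremum distance from a fixed family.

**Theorem 3.** *Let $1<p<\infty$.*

**(a)** *Up to affine isometry, the $P_p$-algebras are exactly the closed convex subsets of $\ell^\infty$-powers of $H_p$. Every $P_p$-algebra $A$ satisfies, with $\Gamma=\mathsf B$,*
$$d(x,y)^p=\sup\big(h_1(x)-h_0(y)\big).\tag{2}$$
*The supremum is over families $(h_t)_{t\in\Gamma}$ of affine functions on $A$ such that*
$$h_t(a)-h_s(b)\le \frac{d(a,b)^p}{\ell(s,t)^{p-1}}\quad\text{for all edges }(s,t)\text{ and all }a,b\in A.\tag{3}$$

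**(b)** *Formula (2) holds with $\Gamma=\mathsf L$ if and only if $A$ embeds affinely and isometrically in a $P_p$-algebra that is a length space.*

**(c)** *Some $P_p$-algebra, affinely a five-dimensional simplex, has no such embedding.*

Thus $H_p$ plays the role that $\mathbb R$ plays for $p=1$. On the linear clock, (3) is the Hopf–Lax form of a Hamilton–Jacobi inequality. Duality formulas of that kind, with explicit Hamiltonians, are known for particular transport metrics [Vi, LMS, EMW, Wi]. Theorem 3 applies to every metric with jointly convex $p$-th power, and shows that the linear clock does not suffice in general.

## 2. Proof of Theorem 2

Taking $y=z$ in (C) gives
$$d(\lambda x+(1-\lambda)z,\ z)\le\omega(\lambda)\,d(x,z).\tag{4}$$

**Lemma 4.** *Every $\omega$-space is isomorphic to a convex subset of a real vector space.*

*Proof.* By Stone's theorem [Sto] (see also [CF]), it suffices to prove cancellation: if $\lambda x+(1-\lambda)z=\lambda y+(1-\lambda)z$ with $0<\lambda<1$, then $x=y$.

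Write $[\,\cdot\,]$ for the convex combination obtained by normalizing a formal positive sum. The hypothesis says $[x+tz]=[y+tz]$, where $t=(1-\lambda)/\lambda$. By associativity, a summand $x+tz$ may be replaced by $y+tz$ inside any bracket. Doing this $n$ times gives $[nx+tz]=[ny+tz]$. By (4),
$$d(x,y)\le\omega\Big(\frac t{n+t}\Big)\big(d(x,z)+d(y,z)\big)\longrightarrow0.\qquad\square$$

The next lemma is the key step. It merges displacements at arbitrarily many scales into one, with no loss depending on the number of scales. Reusing an auxiliary summand, here and in Lemma 4, is the idea behind Rådström's cancellation law [Rå].

**Lemma 5.** *Let $A$ be a convex subset of a vector space, with a metric satisfying (Q). Let $\varepsilon>0$ and $x,y\in A$. Suppose that*
$$x-y=\sum_i s_i(a_i-b_i),\qquad d(a_i,b_i)\le u_i\varepsilon,$$
*where the sum is finite and nonempty, $a_i,b_i\in A$, $s_i>0$ and $0<u_i\le1$. Then there are $0<m\le4\sum_i s_iu_i$ and $z\in\operatorname{conv}\{a_i,b_i\}_i$ with*
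$$d\left(\frac{x+mz}{1+m},\frac{y+mz}{1+m}\right)\le\varepsilon .$$

*Proof.* Identify $A$ with $A\times\{1\}$ and work in the cone $\bigcup_{t\ge0}tA$. Call the last coordinate the mass. Write $v\sim_r w$ if $v=ta$ and $w=tb$ with $t\geq 0$ and $d(a,b)\le r$. These relations are reflexive. By (Q) and the triangle inequality, respectively,
$$v\sim_r w,\ v'\sim_r w'\ \Rightarrow\ v+v'\sim_r w+w',\qquad\quad v\sim_r v'\sim_{r'}w\ \Rightarrow\ v\sim_{r+r'}w .$$

For $k\ge0$ let $I_k=\{i:2^{-k-1}<u_i\le2^{-k}\}$, and put
$$r_k=2^{-k}\varepsilon,\qquad \alpha_k=2^{-k}\sum_{i\in I_k}s_ia_i,\qquad\beta_k=2^{-k}\sum_{i\in I_k}s_ib_i .$$
Then $\alpha_k\sim_{r_k}\beta_k$, and each has mass at most $2\sum_{i\in I_k}s_iu_i$. Define $x_0=x$, $y_0=y$ and
$$x_{k+1}=\frac{x_k+\beta_k}2,\qquad y_{k+1}=\frac{y_k+\alpha_k}2,\qquad z_k=\sum_{j\ge k}(\alpha_j+\beta_j).$$
By induction, $2^k(x_k-y_k)=\sum_{j\ge k}2^j(\alpha_j-\beta_j)$. Hence $x_k=y_k$ for large $k$.

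We claim that $x_k+z_k\sim_{r_k}y_k+z_k$ for all $k$. This is clear for large $k$. If it holds for $k+1$, use it twice:
$$2x_{k+1}+z_{k+1}\ \sim_{r_{k+1}}\ x_{k+1}+y_{k+1}+z_{k+1}\ \sim_{r_{k+1}}\ 2y_{k+1}+z_{k+1}.$$
Therefore
$$x_k+\beta_k+z_{k+1}\ \sim_{r_k}\ y_k+\alpha_k+z_{k+1}.$$
Adding $\alpha_k\sim_{r_k}\beta_k$ proves the claim for $k$.

Finally take $k=0$ and write $z_0=mz$, where $m$ is the mass of $z_0$. $\square$

**The bounded case.** Let $A$ be an $\omega$-space of diameter at most $\Delta$. By Lemma 4 we may assume that it is a convex set containing $0$ and spanning a vector space $V$. Define the seminorm of Arens–Eells type
$$\|v\|_A=\inf\Big\{\sum_i t_i\,d(a_i,b_i):\ v=\sum_i t_i(a_i-b_i),\ t_i>0,\ a_i,b_i\in A\Big\}.$$
Clearly $\|x-y\|_A\le d(x,y)$.

Let $x\ne y$, and take any representation $x-y=\sum t_i(a_i-b_i)$ with $t_i>0$ and $a_i\ne b_i$. Put
$$\delta=\sum_i t_i\,d(a_i,b_i),\qquad\eta=\frac{4\delta}{\kappa\Delta},\qquad\varepsilon=\Delta\,\omega(\eta).$$
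We show that $d(x,y)\le4\varepsilon$. This is trivial if $\eta\ge1$. Otherwise set
$$a_i'=(1-\eta)x+\eta a_i,\qquad b_i'=(1-\eta)x+\eta b_i,\qquad s_i=\frac{t_i}\eta,\qquad u_i=\frac{d(a_i,b_i)}\Delta .$$
Then $x-y=\sum s_i(a_i'-b_i')$ and $4\sum s_iu_i=\kappa$. Also $d(a_i',b_i')\le u_i\varepsilon$ by (C).

Lemma 5 gives $m\le\kappa$ and a point $z\in(1-\eta)x+\eta A$. By (4), $d(x,z)\le\varepsilon$. Since $\omega(\frac m{1+m})\le\frac12$, the conclusion of Lemma 5 and (4) yield
$$d(x,y)\le\tfrac12d(x,z)+\varepsilon+\tfrac12d(y,z)\le2\varepsilon+\tfrac12d(x,y).$$
So $d(x,y)\le4\varepsilon$. Taking the infimum over representations proves (1).

Every vector of $V$ is a positive multiple of an element of $A-A$. Hence (1) shows that $\|\cdot\|_A$ is a norm, and that it is compatible with $d$.

**The general case.** Again assume that $0\in A$ and that $A$ spans $V$. The closed ball $A_R$ of radius $R$ about $0$ is convex by (Q), so it is an $\omega$-space of diameter at most $2R$.

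Given $R\ge1$, choose $\lambda\in(0,1]$ with $\omega(\lambda)R\le1$. By (C), multiplication by $\lambda$ is a short map $A_R\to A_1$. Thus $A_1$ spans $V$, and the norm $\|\cdot\|=\|\cdot\|_{A_1}$ satisfies
$$\|v\|_{A_R}\le\|v\|\le\lambda^{-1}\|v\|_{A_R}.$$
The bounded case now gives
$$\lambda\|x-y\|\le d(x,y)\le8R\,\omega\!\left(\frac{2\|x-y\|}{\kappa R}\right)\qquad(x,y\in A_R).$$
So $d$-bounded sets are norm-bounded, and the two metrics are uniformly equivalent on them.

Conversely, if $R=d(x,0)\ge1$, taking $y=0$ gives $\omega(2\|x\|/\kappa R)\ge\frac18$. Hence $\|x\|\ge c\,d(x,0)$ for a constant $c>0$, and norm-bounded sets are $d$-bounded. This proves compatibility.

Compatible metrics have the same Cauchy sequences and the same limits. So in both cases $A$ is $d$-complete exactly when it is closed in the completion of $V$. $\blacksquare$

## 3. Proof of Theorem 1

### Extending $N$ to random variables

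By (N2), $N$ is a norm on the step functions on $[0,1]$ with rational breakpoints. By (N1) it is monotone in $|f|$. Averaging over permutations gives $\|f\|_1\le N(f)\le\|f\|_\infty$. For rational $t$ put $\omega(t)=N(1_{[0,t]})$.

If $\omega(1/n)=1$ for all $n$, monotonicity forces $N=N_\infty$. So $\omega(1/n)<1$ for some $n$. By (N3), $\omega(n^{-k})\le\omega(1/n)^k$. Therefore $\omega(t)\to0$ as $t\to0$. Monotonicity also gives
$$N(f)\le\varepsilon+\|f\|_\infty\,\omega\big(\mathbb P(|f|>\varepsilon)\big).\tag{5}$$

By (5), $N$ extends to $L^\infty[0,1]$ through uniformly bounded approximation in measure. The extension is a monotone norm between $\|\cdot\|_1$ and $\|\cdot\|_\infty$. It depends only on the law of $|f|$, because decreasing rearrangement is an $L^1$-contraction. It therefore still satisfies (5), and so it is continuous under bounded convergence in probability. In particular $\omega=\omega_N$ is a subadditive modulus.

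This defines $N(\xi)$ for every bounded random variable. For unbounded $\xi\geq0$ put $N(\xi)=\sup_RN(\xi\wedge R)$. This is still monotone and subadditive.

### Part (a)

Countably many Radon measures on $X$ are carried by one closed separable subspace, so couplings can be glued [Vi, Ch. 1]. Gluing gives the triangle inequality for $W_N$. Since $W_1\le W_N<\infty$, it is a metric. Pushforward along a short map is short.

*Completeness.* Suppose $W_N(\mu_k,\mu_{k+1})<2^{-k}$. Glue couplings to obtain $\xi_k\sim\mu_k$ with $N(d(\xi_k,\xi_{k+1}))<2^{-k}$. The sum of these distances has finite expectation, so $\xi_k\to\xi$ almost surely for some $\xi$ with Radon law. Truncation and bounded convergence give $N(d(\xi_k,\xi))\le2^{1-k}$. Moreover
$$(d(o,\xi)-R)_+\le(d(o,\xi_k)-R)_++d(\xi_k,\xi).$$
So the law of $\xi$ lies in $P_NX$ and is the limit of the $\mu_k$.

*Density.* Let $\xi\sim\mu\in P_NX$, let $x_0=o$, and let $x_1,x_2,\dots$ be dense in the support of $\mu$. Let $\xi_k$ be the first point nearest to $\xi$ among $x_0,\dots,x_k$. Then $\xi_k\to\xi$ almost surely and $d(\xi,\xi_k)\le d(o,\xi)$. Hence
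$$N(d(\xi,\xi_k))\le N\big(d(\xi,\xi_k)\wedge R\big)+N\big((d(o,\xi)-R)_+\big).$$
Letting $k\to\infty$ and then $R\to\infty$ shows that $N(d(\xi,\xi_k))\to0$. By (5), the weights of a finitely supported measure can be made rational at arbitrarily small cost. So the set $I(X)$ of empirical measures is dense in $P_NX$.

*The colimit.* Let $\iota:X^S\to P_NX$ be the empirical measure maps. They are short and form a cocone. For $\mu,\nu\in I(X)$, the couplings form a polytope with rational vertices, on which the cost is continuous by (5). A rational coupling is a pair of samples with a common index set. Thus
$$W_N(\mu,\nu)=\inf\{d_{X^S}(x,y):\ S\in\mathsf{FinUnif},\ \iota x=\mu,\ \iota y=\nu\}.\tag{6}$$

Let $g_S:X^S\to Y$ be any cocone in $\mathsf{CMet}$. Samples in $X^S$ and $X^T$ with the same empirical measure differ by a permutation once pulled back to $S\times T$. So the $g_S$ factor through a unique map $I(X)\to Y$. This map is short by (6), and it extends uniquely to $P_NX$. This proves the universal property.

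*The monad.* Since $N\le N_\infty$, the set $I(I(X))$ is dense in $P_NP_NX$. Let $\Lambda,\Lambda'\in I(I(X))$ and $\varepsilon>0$. By (6), they are the empirical measures of families $(\mu_t)_{t\in T}$ and $(\nu_t)_{t\in T}$ with
$$N\big((W_N(\mu_t,\nu_t))_t\big)\le W_N(\Lambda,\Lambda')+\varepsilon.$$
Represent each pair $\mu_t,\nu_t$ by samples at distance at most $W_N(\mu_t,\nu_t)+\varepsilon$. By (N2), one index set $S$ serves for all $t$. By (N3), the flattened samples are at distance at most $W_N(\Lambda,\Lambda')+2\varepsilon$.

So mixture is short on $I(I(X))$ and extends to a short map $P_NP_NX\to P_NX$. The extension is the usual mixture, because that map is $W_1$-continuous and $W_1\le W_N$. Naturality and the monad laws hold on the dense sets of iterated empirical measures, hence everywhere.

### Parts (b) and (c)

Let $e:P_NA\to A$ be an algebra. Restricting $e$ to finitely supported measures makes $A$ a convex space, and shortness of $e$ makes $d$ an $N$-convex metric.

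Conversely, suppose that $A$ is a convex space with a complete $N$-convex metric. The barycentre map is short on finitely supported measures, so it extends to $P_NA$. The algebra laws follow by density. Likewise, the algebra morphisms are exactly the short affine maps.

An $N$-convex metric satisfies (Q) and (C) with $\omega=\omega_N$. So Theorem 2 gives the embedding in (b) and the estimate (1). In the other direction, a compatible metric on a closed subset of a Banach space is complete. For $N_p$ take $\omega(t)=\min(t,1)^{1/p}$ and $\kappa=2^{-p}$. The resulting constant is $8\cdot4^{1/p}\le32$.

It remains to identify $e$. Let $\xi\sim\mu\in P_NA$, and take $\xi_k$ as in the density argument. For an event $F$, let $\xi_k^F$ equal $\xi_k$ on $F$ and $o$ elsewhere. By $N$-convexity, all the points $\mathbb E\xi_k^F$ lie in one $d$-bounded set, and
$$d(\mathbb E\xi_k^F,\mathbb E\xi_l^F)\le N(d(\xi_k,\xi_l)).$$
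Compatibility therefore gives $\sup_F\|\mathbb E[(\xi_k-\xi_l)1_F]\|\to0$ as $k,l\to\infty$. For each continuous linear functional $h$, the sequence $h(\xi_k)$ is thus Cauchy in $L^1$. It converges almost surely to $h(\xi)$. Hence $h$ is $\mu$-integrable, and
$$h(e\mu)=\lim_k h(\mathbb E\xi_k)=\int h\,d\mu .$$

### Part (d)

Let $X=\{0,1\}$ with distance $1$. The free algebra $P_NX$ is $[0,1]$ with $d(s,t)=\omega(|s-t|)$. A short affine map $j$ from it to a normed space satisfies $\|js-jt\|\le|s-t|$. Hence
$$d(s,t)\ge\omega(\|js-jt\|).$$
By subadditivity, the upper bound in (1) for $\Delta=1$ is at most $4\lceil4/\kappa\rceil\,\omega(\|x-y\|)$. So the modulus is optimal up to this factor.

If $j$ is isometric, then $\omega(t)=t$ on $[0,1]$. The triangle inequality then gives $N\le N_1$, so $N=N_1$.

For $N_\infty$, take (6) as the definition of the metric on $I(X)$. The arguments above show that its completion is the colimit and that flattening makes it a monad. For $X=\{0,1\}$, all nonzero distances in $I(X)$ and $I(I(X))$ equal $1$, so these spaces are already complete. The map $\mu\mapsto\max\operatorname{supp}\mu$ is then an algebra structure on $X$. In this algebra the midpoint of $0$ and $1$ is $1$, which is impossible in a vector space. $\blacksquare$

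## 4. Proof of Theorem 3

By §3, or by [MPP], the $P_p$-algebras are the complete metric convex spaces with $d^p$ jointly convex. We use the following form of Hölder's inequality, for $\alpha,\beta\ge0$:
$$\frac{(\alpha+\beta)^p}{\ell^{p-1}}=\inf_{\substack{\sigma,\tau>0\\ \sigma+\tau=\ell}}\left(\frac{\alpha^p}{\sigma^{p-1}}+\frac{\beta^p}{\tau^{p-1}}\right).\tag{7}$$

### The model spaces

Each $u\in M(\Gamma)$ satisfies $u(1)\le u\le u(0)$, so $D$ is finite. It is symmetric and vanishes on the diagonal. Its $p$-th power is a supremum of linear functions, hence jointly convex.

If a vertex $r$ subdivides an edge $(s,t)$, then
$$u(t)-w(s)=\big(u(t)-v(r)\big)+\big(v(r)-w(s)\big)\le\frac{D(u,v)^p}{\ell(r,t)^{p-1}}+\frac{D(v,w)^p}{\ell(s,r)^{p-1}}.$$
In both clocks the available subdivision ratios are dense in $(0,1)$. So (7) gives the triangle inequality.

The convex operations are Lipschitz, so they pass to the Hausdorff completion, together with their identities and the convexity of $D^p$. Hence $H_p$ is a $P_p$-algebra. So is every closed convex subset of an $\ell^\infty$-power of $H_p$.

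### Part (a)

We need a classical sandwich theorem. We include the proof because our convex sets may have no interior.

**Lemma 6.** *Let $F\le G$ be real functions on a convex set $A$, with $F$ concave and $G$ convex. Then there is an affine $h$ with $F\le h\le G$.*

*Proof.* Let $K\subseteq A$ be the convex hull of finitely many points. The convex sets $\{(z,r):z\in K,\ r<F(z)\}$ and $\{(z,r):z\in K,\ r>G(z)\}$ are disjoint. So a hyperplane of $\operatorname{aff}(K)\times\mathbb R$ separates them. It is not vertical, since both sets project onto $K$. This proves the lemma on $K$.

Thus, in the compact space $\prod_{z\in A}[F(z),G(z)]$, the closed sets $\{h:h|_K\text{ is affine}\}$ have the finite intersection property. Take $h$ in their intersection. $\square$

Let $A$ be a $P_p$-algebra, realized as a convex set by Lemma 4. Put $c_\tau=d^p/\tau^{p-1}$. Write $f\prec_\tau g$ if $f(a)\le g(b)+c_\tau(a,b)$ for all $a,b\in A$.

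**Lemma 7.** *Let $f:A\to[-\infty,\infty)$ be concave and $g:A\to(-\infty,\infty]$ be convex, each finite somewhere. If $f\prec_{\sigma+\tau}g$, there is an affine $h:A\to\mathbb R$ with $f\prec_\sigma h\prec_\tau g$.*

*Proof.* Consider the Hopf–Lax transforms
$$F(z)=\sup_a\big(f(a)-c_\sigma(a,z)\big),\qquad G(z)=\inf_b\big(g(b)+c_\tau(z,b)\big).$$
By the triangle inequality and (7), $c_{\sigma+\tau}(a,b)\le c_\sigma(a,z)+c_\tau(z,b)$. Hence $-\infty<F\le G<\infty$. Joint convexity of $d^p$ makes $F$ concave and $G$ convex. Apply Lemma 6. $\square$

We now iterate, as in the proof of Urysohn's lemma. Fix $x,y\in A$ and $\varepsilon>0$. Let $f$ equal $c_{1+2\varepsilon}(x,y)$ at $x$ and $-\infty$ elsewhere. Let $g$ equal $0$ at $y$ and $+\infty$ elsewhere. Then $f\prec_{1+2\varepsilon}g$. Two applications of Lemma 7 give affine functions with
$$f\prec_\varepsilon h_1\prec_1h_0\prec_\varepsilon g .$$
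In particular $h_1(x)\ge f(x)$ and $h_0(y)\le0$, so
$$h_1(x)-h_0(y)\ge\frac{d(x,y)^p}{(1+2\varepsilon)^{p-1}}.$$

Follow the construction of $\mathsf B$. Whenever $h_t\prec_{\ell(s,t)}h_s$ and a new vertex $r$ subdivides $(s,t)$, Lemma 7 supplies an affine $h_r$ with $h_t\prec_{\ell(r,t)}h_r\prec_{\ell(s,r)}h_s$. The resulting family satisfies (3). Letting $\varepsilon\to0$ proves "$\le$" in (2). The reverse inequality is (3) for the edge $(0,1)$.

Each family satisfying (3) defines a short affine map $A\to M(\mathsf B)$ by $a\mapsto(h_t(a))_t$. By (2), these maps together embed $A$ isometrically in an $\ell^\infty$-power of $H_p$. The image is convex and complete, hence closed.

### Part (b)

Formula (2) passes to convex subsets. So for the "if" direction we may assume that $A$ is itself a length space.

Take a family satisfying (3) on $\mathsf B$, and keep the vertices obtained by repeated bisection. This gives functions $h_t$ for dyadic $t$, satisfying (3) for consecutive multiples of each $2^{-n}$. Let $s<t$ be multiples of $2^{-n}$, with $t-s=k2^{-n}$. Join $b$ to $a$ by $k$ steps, each of length at most $(d(a,b)+\varepsilon)/k$. Summing (3) along the steps gives
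$$h_t(a)-h_s(b)\le k\left(\frac{d(a,b)+\varepsilon}k\right)^p2^{n(p-1)}=\frac{(d(a,b)+\varepsilon)^p}{(t-s)^{p-1}}.$$
So the family satisfies (3) on $\mathsf L$, and (2) for $\mathsf L$ follows from part (a).

Conversely, (2) for $\mathsf L$ maps $A$ affinely and isometrically into an $\ell^\infty$-power of $M(\mathsf L)$. We show that $M(\mathsf L)$ has metric midpoints. Given $D(u,v)=2\rho$, put
$$w(r)=\max\left\{\min(u(1),v(1)),\ \sup_{t>r}\Big(\max(u(t),v(t))-\frac{\rho^p}{(t-r)^{p-1}}\Big)\right\}.$$
This function is finite and nonincreasing. By construction, $u(t)-w(r)\le\rho^p/(t-r)^{p-1}$ for $r<t$. For $s<r<t$, (7) gives
$$\max(u(t),v(t))-u(s)\le\frac{(2\rho)^p}{(t-s)^{p-1}}\le\frac{\rho^p}{(t-r)^{p-1}}+\frac{\rho^p}{(r-s)^{p-1}}.$$
Hence $w(r)-u(s)\le\rho^p/(r-s)^{p-1}$. So $D(u,w)\le\rho$, and symmetrically $D(v,w)\le\rho$.

The $\ell^\infty$-power therefore has metric midpoints, chosen coordinatewise. Its Hausdorff completion is a $P_p$-algebra. It is complete and has approximate midpoints, so it is a length space.

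### Part (c)

*An inequality for length spaces.* Suppose that six points of a $P_p$-algebra satisfy
$$d\Big(y,\frac{a+b}2\Big)\le1,\quad d(a,a')\le1,\quad d\Big(\frac{a'+b'}2,x\Big)\le1,\quad d(y,b')\le2,\quad d(b,x)\le2.\tag{8}$$
If the algebra is a length space, then $d(x,y)\le3$. To see this, choose $m$ within $1+\varepsilon$ of both $y$ and $b'$, and $m'$ within $1+\varepsilon$ of both $b$ and $x$. By (Q), each step of the chain
$$y,\qquad\frac{m+a+b}3,\qquad\frac{b'+a'+m'}3,\qquad x$$
has length at most $1+\varepsilon$.

It therefore suffices to construct an algebra satisfying (8) with $d(x,y)>3$.

*A first metric.* Let $\Sigma$ be the simplex of probability vectors on six symbols $(y,a,b,a',b',x)$. Let $\pi$ send these symbols to $(0,1,1,2,2,3)$. Define $d_0(u,v)$ as the maximum of the following quantities:

* the Wasserstein distance $W_p(\pi_*u,\pi_*v)$ on $\mathbb R$;
* $\big(\frac12\|u-v\|_1\big)^{1/p}$;
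* $|k(u)-k(v)|$, where $k$ ranges over the affine functions with vertex values
$$k_1=(0,2,0,1,1,1),\qquad k_2=(0,0,2,1,1,1),\qquad k_3=(\tfrac32,3,2,2,0,0),$$
and over their images under the symmetry $x\leftrightarrow y$, $a\leftrightarrow a'$, $b\leftrightarrow b'$.

Each quantity is a pseudometric with jointly convex $p$-th power, and each satisfies (8) by direct substitution. So the metric $d_0$ has these properties too. Also $d_0(x,y)=3$. We claim that
$$d_0(y,z)+d_0(z,x)=3\quad\Longrightarrow\quad z\in\{x,y\}.\tag{9}$$

Indeed, if $Z\sim\pi_*z$, the hypothesis gives $\|Z\|_p+\|3-Z\|_p\le3$. As $p>1$, Jensen's inequality forces $Z$ to be constant. Suppose $Z=1$. Then $z=ta+(1-t)b$, with $d_0(y,z)=1$ and $d_0(z,x)=2$. The functions $k_1$ and $k_2$ force $t=\frac12$. But then $k_3$ gives $d_0(z,x)\ge\frac52$, a contradiction. The case $Z=2$ is symmetric. This proves (9).

*The perturbation.* Let $K=3^p+1$ and $0\le\varepsilon\le1$. Writing $u_x$ for the mass of $u$ at $x$, define
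$$g_\varepsilon(u,v)=3^p+\varepsilon-K(2-u_x-v_y),$$
$$d_\varepsilon(u,v)^p=\max\{d_0(u,v)^p,\ g_\varepsilon(u,v),\ g_\varepsilon(v,u)\}.$$
The function $d_\varepsilon^p$ is symmetric, continuous and jointly convex. We have $g_\varepsilon(u,v)\le0$ whenever $u_x+v_y\le1$. So $d_\varepsilon$ vanishes exactly on the diagonal and still satisfies (8). Also $d_\varepsilon(x,y)>3$ for $\varepsilon>0$.

Every coupling of $\pi_*u$ and $\pi_*v$ gives mass at least $u_x+v_y-1$ to the point $(3,0)$. Therefore
$$d_0(u,v)^p\ge3^p(u_x+v_y-1)=g_0(u,v)+(2-u_x-v_y).\tag{10}$$

It remains to prove the triangle inequality for small $\varepsilon>0$. Suppose it fails along a sequence $\varepsilon_n\to0$. Since $d_0$ is a metric, after exchanging endpoints if necessary we obtain points with
$$g_{\varepsilon_n}(u_n,v_n)>\big(d_{\varepsilon_n}(u_n,z_n)+d_{\varepsilon_n}(z_n,v_n)\big)^p.\tag{11}$$
Pass to a subsequence with limits $u,z,v$. Then
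$$g_0(u,v)\ge\big(d_0(u,z)+d_0(z,v)\big)^p\ge d_0(u,v)^p.$$
By (10), $u=x$ and $v=y$. By (9), $z\in\{x,y\}$.

Suppose $z=x$; the other case is symmetric. Put $s_n=d_0(u_n,z_n)$ and $t_n=d_{\varepsilon_n}(z_n,v_n)$. Then $s_n\to0$, and $t_n\ge1$ for large $n$. We have $|(u_n)_x-(z_n)_x|\le\frac12\|u_n-z_n\|_1\le s_n^p$. Since $p>1$, for large $n$ it follows that
$$g_{\varepsilon_n}(u_n,v_n)\le t_n^p+Ks_n^p\le t_n^p+p\,t_n^{p-1}s_n\le(t_n+s_n)^p.$$
This contradicts (11).

So for small $\varepsilon>0$, the space $(\Sigma,d_\varepsilon)$ is a compact $P_p$-algebra that satisfies (8) and has $d_\varepsilon(x,y)>3$. $\blacksquare$
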